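\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\def\NP{{\mathbf{NP}}}
\def\P{{\mathbf{P}}}
\def\Ppoly{{\mathbf{P}/\mathrm{poly}}}
\def\SSP{{\mathbf{SSP}}}
\def\SAT{{\mathbf{SAT}}}
\def\AGWP{{\mathbf{AGWP}}}
\def\MZ{{\mathbb{Z}}}
\def\So{{S_{\mathrm{odd}}}}
\def\Se{{S_{\mathrm{even}}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Subset sum problem in groups satisfying a law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the subset sum problem is $\NP$-hard, under non-uniform polynomial
time reductions, in every finitely generated group that satisfies a nontrivial law
and has growth at least $2^{R^\alpha}$ for some $\alpha>0$. This includes the free
Burnside groups of large odd exponent. It suffices that a subgroup satisfying a law
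grows this fast in the metric of the ambient group. With no assumption on growth,
and under a circuit lower bound hypothesis for the clique problem, we show that a
finitely generated group $G$ satisfying a law is virtually nilpotent if and only if
$G\times\MZ$ has polynomial time subset sum problem.

\noindent
{\bf Keywords.}
Group laws, Burnside groups, growth, subset sum problem, $\NP$-hardness.

\noindent
{\bf 2020 Mathematics Subject Classification.} 20F10, 20E10, 20F50, 20F65, 68Q17.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Myasnikov, Nikolaev, and Ushakov~\cite{MNU} carried the subset sum problem over to
arbitrary groups. They gave polynomial time algorithms for hyperbolic and virtually
nilpotent groups, and proved $\NP$-completeness for several metabelian groups and
for Thompson's group~$F$. K\"onig, Lohrey, and Zetzsche~\cite{KLZ} found a
polycyclic group in which the problem is $\NP$-complete. Nikolaev and
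Ushakov~\cite{NU} then showed that this happens in all polycyclic groups other than
the virtually nilpotent ones. They conjectured the same dichotomy for metabelian
groups and asked about solvable groups. Hardness is also known for wreath
products~\cite{GKLZ}, weakly regular branch groups~\cite{NU2}, and
$F_2\times F_2$~\cite{LZ}. All of these proofs rest on a large supply of commuting
elements.

In this paper we show that any nontrivial law can take the place of commutation.
Let $G$ be a finitely generated group and $B(R)$ its ball of radius $R$. Say that a
subgroup $H\le G$, not necessarily finitely generated, has \emph{fast growth} in
$G$ if for some $\alpha>0$
\begin{equation}\label{eq:fast}
|H\cap B(R)|\ge 2^{R^\alpha}\quad\mbox{for all sufficiently large } R.
\end{equation}
Our main result, Theorem~\ref{th:main}, states that \emph{if $G$ has a subgroup of
fast growth that satisfies a nontrivial law, then the subset sum problem in $G$ is
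$\NP$-hard under non-uniform reductions.} In particular, the problem has no
polynomial time solution unless the polynomial hierarchy collapses.

The theorem applies to free Burnside groups of large odd exponent, where all
centralizers of nontrivial elements are finite, and to every finitely generated
non-amenable group satisfying a law. Its special case for solvable groups answers
the conjecture and the question of~\cite{NU} in the sense of non-uniform
reductions. Hyperbolic groups show that the law cannot be omitted. The growth
condition cannot be weakened unless satisfiability has unexpectedly small circuits
(Corollary~\ref{co:criterion}).

Grigorchuk's gap conjecture~\cite{Gri}, in its strong form, predicts that every
finitely generated group is virtually nilpotent or has fast growth. Even the
existence of a group of intermediate growth satisfying a law is open,
see~\cite{EZ}. Our second result, Theorem~\ref{th:dichotomy}, does not depend on
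these problems. Assuming that the clique problem is hard, \emph{a finitely
generated group $G$ satisfying a law is virtually nilpotent if and only if the
subset sum problem in $G\times\MZ$ is polynomial time decidable.}

To see the idea, let $G$ have exponent $e$. The product $yx_1yx_2\cdots x_{e-1}y$
equals $x^{-1}$ if all $x_i$ equal $x$. If they differ, one expects it to depend on
a random $y$ in an unpredictable way. Nesting such products would then force many
copies of a string to agree, and this is enough to encode satisfiability. For a
general group the expectation is false. We therefore replace the law with a
\emph{shortest} identity of a certain shape that holds with not too small a
probability, and show that any way of cheating yields a shorter one. This is done in
Section~\ref{sec:testers}.

Some auxiliary devices are borrowed. Marking the vertices of a graph with group
elements, and counting factors with a direct factor $\MZ$, come from Frenkel,
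Nikolaev, and Ushakov~\cite{FNU}. Proposition~\ref{pr:zero} adapts the classical
simulation of a tape by two stacks. Versions of the Sauer--Shelah lemma were used in
hardness proofs in, for example,~\cite{Ajt,PSS}.

\subsection{Subset sum problem}

Elements of $G$ are given as words in a fixed finite generating set, and $[m]$
stands for $\{1,\ldots,m\}$.

\medskip
\noindent{\bf The subset sum problem $\SSP(G)$:}
On input $g_1,\ldots,g_k,g$, determine whether
$g_1^{\varepsilon_1}\cdots g_k^{\varepsilon_k}=g$ has a solution with all
$\varepsilon_i\in\{0,1\}$.

\medskip
The generating set does not affect the complexity~\cite[Proposition 2.5]{MNU}.
Constant factors may be allowed as well, because
\begin{equation}\label{eq:constants}
c_1g_1^{\varepsilon_1}\cdots c_kg_k^{\varepsilon_k}
=(C_1g_1C_1^{-1})^{\varepsilon_1}\cdots(C_kg_kC_k^{-1})^{\varepsilon_k}C_k,
\qquad C_i=c_1\cdots c_i.
\end{equation}
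We also refer to the following problem from~\cite{FNU}.

\medskip
\noindent{\bf The acyclic graph word problem $\AGWP(G)$:}
On input an acyclic directed graph with edges labeled by words, and two of its
vertices, determine whether some path from the first to the second has label $1$
in $G$.

\subsection{Satisfiability and clique problems}

A \emph{non-uniform reduction} is a polynomial time many-one reduction that may use
an advice string of polynomial length, depending only on the length of the input.
If a problem that is $\NP$-hard under such reductions lies in $\Ppoly$, then
$\NP\subseteq\Ppoly$, and the polynomial hierarchy collapses~\cite{KL}. We reduce
from the following problem.

\medskip
\noindent{\bf Satisfiability ($\SAT$):}
On input a conjunction of $n$ clauses in $n$ Boolean variables, determine whether
it has a satisfying assignment.

\medskip
In Section~\ref{sec:dichotomy} only, we use a circuit version of the conjecture
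$\mathbf{FPT}\ne\mathbf{W[1]}$, see~\cite{DF}.

\medskip
\noindent{\bf Clique hypothesis.}
For every $c$ there is $k$ such that, for all sufficiently large $N$, no Boolean
circuit of size $N^c$ decides whether a graph on $N$ vertices has a $k$-clique.

\section{Preliminary results on choices}\label{sec:prelim}

In this section we prepare two tools that allow an instance of $\SSP$ to follow a
path in a graph.

A \emph{layered graph} has vertices $(t,s)$, where $0\le t\le T$ and $s$ ranges
over a finite set of \emph{states} with a distinguished state $s_0$. The edges of
layer $t\in[T]$ lead from level $t-1$ to level $t$ and are labeled by elements of
$G$. A \emph{selection} is a choice of one edge from each layer, and its label is
the ordered product of their labels. By a \emph{path} we mean a selection that
forms a path from $(0,s_0)$ to $(T,s_0)$.

\begin{lemma}\label{le:vertices}
Let $Y\subseteq G$ be finite and nonempty. Put $\rho_\beta=1$ for $\beta=(0,s_0)$
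and $\beta=(T,s_0)$, and for all other vertices $\beta$ choose $\rho_\beta\in Y$
independently and uniformly. Replace the label $g$ of each edge $\beta\to\beta'$
with $\rho_\beta g\rho_{\beta'}^{-1}$. Then every path keeps its label, and every
other selection has label $1$ with probability at most $1/|Y|$.
\end{lemma}
\begin{proof}
Along a path the new factors cancel. In the label of any other selection some
random $\rho_\beta$ occurs exactly once. Once the others are fixed, at most one
value of it makes the label trivial.
\end{proof}

An instance of $\SSP$ offers only independent binary choices. The next lemma turns
them into ternary ones. For a tuple $(f_1,\ldots,f_k)$ and $S\subseteq[k]$, let
$f_S$ be the ordered product of the $f_i$ with $i\in S$. Let $\So$ and $\Se$ be
the sets of odd and even numbers in $[k]$.

\begin{lemma}\label{le:selector}
Let $G$ have fast growth. There is a polynomial $P$ with the following property.
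For all integers $\eta'\ge\eta\ge1$ there are an even $k\le P(\eta)$ and a random
tuple $(f_1,\ldots,f_k)$ of elements of $B(P(\eta'))$ such that, for every $g\in G$:
\begin{enumerate}[\rm(i)]
\item $f_{\So}=f_{\Se}=1$ always;
\item $\Pr[f_{[k]}=g]\le2^{-\eta}$;
\item $\Pr[f_S=g]\le2^{-\eta'}$ whenever $S\notin\{\emptyset,\So,\Se,[k]\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s_1,\ldots,s_d$ be the generators. Take $R'$, polynomial in $\eta'$, with
$|B(R')|\ge2^{(d+1)\eta'}$, and consider the map
$g\mapsto(gs_1g^{-1},\ldots,gs_dg^{-1})$ on $B(R')$. Either one of its coordinates
takes at least $2^{\eta'}$ values, or one of its fibers has at least $2^{\eta'}$
elements.

In the first case there are a generator $s$ and a set $Y\subseteq B(R')$ with
$|Y|\ge2^{\eta'}$ such that the elements $tst^{-1}$, $t\in Y$, are distinct. Choose
$t,t'\in Y$ independently and uniformly, put $p=t't^{-1}$ and $q=tst^{-1}$, and
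take the tuple $(p,q,p^{-1},q^{-1})$. Then (i) is clear. If $S$ contains exactly
one of $1$ and $3$, then $t$ and $f_S$ determine $t'$. The same holds if
$S\supseteq\{1,2,3\}$, since $pqp^{-1}=t'st'^{-1}$. The remaining sets in (iii) are
$\{2\}$, $\{4\}$, $\{1,3,4\}$, and for them $f_S=q^{\pm1}$ determines $t$. This
proves (ii) and (iii).

In the second case $B(2R')$ contains a set $Y$ of at least $2^{\eta'}$ central
elements. Take $R$, polynomial in $\eta$, with $|B(R)|\ge2^\eta(2R+1)^d$. At least
$2^\eta$ elements of $B(R)$ are given by words of length at most $R$ with the same
vector of exponent sums. Multiplying by the inverse of one of them, we get $2^\eta$
distinct elements given by words of length at most $2R$ with zero exponent sums.
A nonempty word with zero exponent sums has the form
$sUs^{-1}V=(sUs^{-1}U^{-1})\,UV$, where $s$ is a letter. By induction, each of our
elements is a product $\prod_{i=1}^Rp_iq_ip_i^{-1}q_i^{-1}$ with
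$p_i,q_i\in B(2R)$. Choose one of the elements uniformly and form the tuple
\[
(p_1,q_1,p_1^{-1},q_1^{-1},\ldots,p_R,q_R,p_R^{-1},q_R^{-1})
\]
of length $k=4R$. It satisfies (i) and (ii). Now for each $i\in[k-2]$ choose an
independent uniform $\zeta_i\in Y$, and multiply entry $i$ by $\zeta_i$ and entry
$i+2$ by $\zeta_i^{-1}$. This preserves (i) and (ii). Any set $S$ as in (iii)
contains exactly one of $i$ and $i+2$ for some $i$. Then $\zeta_i$ occurs exactly
once in $f_S$, and (iii) follows.
\end{proof}

\section{Equality testers in groups satisfying a law}\label{sec:testers}

Consider $M$ lists $(g_{t,v})_{v\in[N]}$, $t\in[M]$, of elements of $G$. Let $[M]$
be divided into consecutive intervals $J_1,\ldots,J_n$, and let $L$ distinct
positions $\pi(j,1),\ldots,\pi(j,L)$ be marked in each $J_j$, in any order. A vector
$\varepsilon\in[N]^M$ is a \emph{solution} if
$g_{1,\varepsilon_1}\cdots g_{M,\varepsilon_M}=1$. Its $j$th \emph{copy} is the
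string $(\varepsilon_{\pi(j,1)},\ldots,\varepsilon_{\pi(j,L)})$. We call these data
an \emph{$(N,L,n)$-tester} if in every solution all $n$ copies are equal. The
\emph{range} of the tester is the set $D\subseteq[N]^L$ of strings that occur as
copies of solutions, and its \emph{density} is $|D|/N^L$.

A constant factor can be included as a list with equal entries. If we unmark some
coordinates in all copies, we get a tester whose range is a projection of $D$, and
the density does not decrease.

\begin{theorem}\label{th:testers}
For every $\ell$ there is a constant $C$ with the following property. Let $n\ge2$
and $\lambda,R\ge1$ be integers. Let $G$ be a finitely generated group and $H\le G$
a subgroup that satisfies a nontrivial law of length $\ell$, with
$|H\cap B(R)|\ge2^{n^C\lambda}$. Then $G$ has the following testers, each
consisting of at most $n^C$ lists of elements of $B(n^CR)$:
\begin{enumerate}[\rm(a)]
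\item a $(2,n,n)$-tester of density $1$;
\item an $(N,n,n)$-tester of density at least $1/N$, for some $N$ with
$2^\lambda\le N\le2^{n^C\lambda}$.
\end{enumerate}
\end{theorem}

The proof takes up the rest of this section.

\subsection{Conventions}

Suppose that (a) or (b) fails for some $\ell$. Then for every $\kappa\ge2$ there is
a counterexample $(G,H,n,\lambda,R)$ to that statement with $C=\kappa$. In case (a)
we may take $\lambda=1$. From now on all objects depend on $\kappa$, asymptotic
notation refers to $\kappa\to\infty$, and we pass to subsequences freely. Thus
$n^{O(1)}$ means at most $n^c$ with $c$ independent of $\kappa$, and
$n^{\omega(1)}$ means at least $n^c$ with $c\to\infty$. Let $K_0$ be the largest
power of $2$ not exceeding $n^{\kappa/2}$. We call
\begin{itemize}
\item a number \emph{moderate} if it is $n^{O(1)}$;
\item an alphabet size $N$ \emph{admissible} if $2\le N\le2^{n^{O(1)}\lambda}$;
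\item a group element \emph{short} if its length is at most $n^{O(1)}K_0R$;
\item a probability \emph{substantial} if it is at least $2^{-n^{O(1)}\lambda}$,
and \emph{negligible} if it is at most $2^{-n^{\omega(1)}\lambda}$.
\end{itemize}
A probability that is not negligible is substantial along a subsequence. A moderate
power of a substantial probability is substantial. A negligible probability remains
negligible after taking the square root or multiplying by $2^{n^{O(1)}\lambda}$.
A tester is \emph{small} if it has a moderate number of lists and all its entries
are short. For large $\kappa$, a small tester meets the size bounds of the theorem
with $C=\kappa$.

All random variables take finitely many values. A random element $Z\in G$ is
\emph{spread} if $\max_g\Pr[Z=g]$ is negligible. It is \emph{spread given} a random
variable $V$ if
\[
\mathbb E\bigl[\max_g\Pr[Z=g\mid V]\bigr]=\max_c\Pr[Z=c(V)]
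\]
is negligible, where $c$ ranges over all functions. A word in independent random
elements is spread if some spread element occurs in it exactly once.

Let $\mu$ be the uniform distribution on $H\cap B(R)$. A \emph{walk} is a product
of $K$ independent samples from $\mu$, where $K$ is a power of $2$ and
$n^{\omega(1)}\le K\le K_0$. A walk is short and spread. If $L$ is a moderate power
of $2$, then a walk is distributed as a product of $L$ independent, identically
distributed walks.

We need one inequality. Let $\xi_1,\ldots,\xi_i$ be copies of $\xi$ and
$\xi'_1,\ldots,\xi'_j$ copies of $\xi'$, all independent, and let $E$ be a set of
pairs. Two applications of Jensen's inequality give
\begin{equation}\label{eq:jensen}
\Pr[\mbox{all $ij$ pairs $(\xi_{i'},\xi'_{j'})$ lie in }E]\ge\Pr[(\xi_1,\xi'_1)\in E]^{ij}.
\end{equation}

\begin{lemma}\label{le:fix}
Suppose that an event $E$ has substantial probability and $\phi(V)\ge0$ has
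negligible expectation. Then there is a value $v$ of $V$ such that
$\Pr[E\mid V=v]$ is substantial and $\phi(v)$ is negligible.
\end{lemma}
\begin{proof}
Let $\nu=\mathbb E\,\phi(V)$. For large $\kappa$ we have
$\Pr[\phi(V)>\sqrt\nu]\le\sqrt\nu\le\Pr[E]/2$. Hence some $v$ with
$\phi(v)\le\sqrt\nu$ has $\Pr[E\mid V=v]\ge\Pr[E]/2$.
\end{proof}

In particular, we can fix $V$ so that $E$ stays substantial and a bounded number of
elements that are spread given $V$ become spread.

\subsection{Relations}

Let $r\ge0$ be independent of $\kappa$. A \emph{relation of order $r$} is an
equation
\begin{equation}\label{eq:relation}
a(y)\,z(x)\,b_0(y)\,x^{\pm1}\,b_1(y)\cdots x^{\pm1}\,b_r(y)=h(x),
\end{equation}
with fixed signs, in which:
\begin{itemize}
\item $x$ is a walk, and $y$ is any random variable independent of $x$;
\item $a,b_0,\ldots,b_r$ are functions with short values in $G$;
\item $z(x)=c_0x^{\pm1}c_1\cdots x^{\pm1}c_d$, where $d\ge0$ is moderate and the
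$c_i$ are short constants;
\item $h$ is an arbitrary function with values in $G$.
\end{itemize}
The event $E$ that~\eqref{eq:relation} holds must satisfy three conditions:
\begin{enumerate}[(R1)]
\item $\Pr[E]$ is substantial;
\item each $b_i(y)$ is spread;
\item if $r=0$, then $\max_g\Pr[E\mbox{ and }z(x)=g]$ is negligible.
\end{enumerate}
Note that $a(y)$ need not be spread, and that (R3) is automatic if $z(x)=x^{\pm1}$.

\begin{lemma}\label{le:start}
There is a relation of order $\ell$.
\end{lemma}
\begin{proof}
Write the law as a reduced word of length $\ell$ in variables $x_1,x_2,\ldots$. Let
$x$ be a walk, and let $y=(p_1,q_1,p_2,q_2,\ldots)$ consist of independent samples
from $\mu$, two for each variable. The substitution $x_i=p_ixq_i$ gives an identity
$b_0x^{\pm1}b_1\cdots x^{\pm1}b_\ell=1$. Here $b_0$ and $b_\ell$ are single entries
of $y$ or their inverses. Since the law is reduced, every other $b_i$ is a product
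of two different entries or their inverses. So all $b_i$ are spread, and we take
$a=z=h=1$.
\end{proof}

Let $r$ be the least order of a relation that exists along some subsequence. We
pass to that subsequence and fix such a relation~\eqref{eq:relation}. No relation
of smaller order exists along any further subsequence.

\subsection{Order zero}

\begin{proposition}\label{pr:zero}
Let $r=0$. There is a substantial $\delta$ such that for every admissible $N$ and
all large $\kappa$ there is a small $(N,n,n)$-tester of density at least $\delta$.
For $N=2$ there is one of density $1$.
\end{proposition}
\begin{proof}
Let $\nu$ be the maximum in (R3), and call $g$ heavy if $\Pr[z(x)=g]>\sqrt\nu$.
There are at most $1/\sqrt\nu$ heavy elements, so the probability that $E$ holds
with $z(x)$ heavy is at most $\sqrt\nu$. Condition $x$ on $z(x)$ not being heavy.
Then $E$ is still substantial and $z(x)$ is spread.

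By~\eqref{eq:jensen} and averaging, we can fix values $x_0,y_0$ such that, with
probability at least $\Pr[E]^4$, the equation $a\,z\,b_0=h$ holds at all four pairs
in $\{x_0,x\}\times\{y_0,y\}$. Put
\[
p=z(x_0)^{-1}z(x),\qquad q=b_0(y)b_0(y_0)^{-1}.
\]
If the four equations hold, then both $b_0(y)^{-1}p\,b_0(y)$ and
$b_0(y_0)^{-1}p\,b_0(y_0)$ equal $h(x_0)^{-1}h(x)$, so $p$ commutes with $q$. Thus
$p$ and $q$ are independent, short and spread, and they commute with a substantial
probability $\tau$.

For $j\in[n-1]$, $i\in[n]$, $v\in[N]$, let $u_{j,i,v}$ be independent copies of $p$
if $j$ is odd and of $q$ if $j$ is even. Put $u_{0,i,v}=u_{n,i,v}=1$. For strings
$\sigma^1,\ldots,\sigma^n\in[N]^n$ consider
\[
\Omega=\prod_{j=1}^n\ \prod_i\ u_{j-1,i,\sigma^j_i}^{-1}\,u_{j,i,\sigma^j_i},
\]
where $i$ runs through $[n]$ upwards for odd $j$ and downwards for even $j$. This
is a product of $n^2$ choices from lists of short elements. We mark all of them, so
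that the $j$th copy is $\sigma^j$.

If $\sigma^j_i\ne\sigma^{j+1}_i$, then $u_{j,i,\sigma^j_i}$ occurs in $\Omega$
exactly once, so $\Pr[\Omega=1]$ is negligible. There are only $N^{n^2}$ choices.
Hence the lists form a tester except with negligible probability.

Now let all $\sigma^j$ equal $\sigma$, and suppose that the elements
$u_{j,i,\sigma_i}$ with odd $j$ commute with those with even $j$. Let $W_j$ be the
product of the $u_{j,i,\sigma_i}$ in the order used in the $j$th inner product. That
inner product equals $W_{j-1}^{-1}W_j$, and so $\Omega=1$. By~\eqref{eq:jensen},
this happens with probability at least $\tau^{n^4}$. Therefore, with probability at
least $\delta=\tau^{n^4}/2$, it happens for at least a fraction $\delta$ of all
$\sigma$. Since $\delta$ is substantial, some outcome gives the required tester.

If $N=2$, then all copies of $p$ commute with all copies of $q$ with probability at
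least $\tau^{4n^4}$. This is substantial too, and gives density $1$.
\end{proof}

\subsection{Positive order}

Assume now that $r\ge1$. We first show that words with at most $r$ slots behave as
they would in a free group.

\begin{lemma}\label{le:words}
Consider a finite family of independent walks, called letters, and a random
variable $y$ independent of them. Let $0\le q\le r$, and let $b_0,\ldots,b_q$ be
short spread functions of $y$. Let each of $U_1,\ldots,U_q$ be a nonempty product of
a moderate number of letters and their inverses, with no letter occurring twice in
the same $U_i$. Put $W=b_0U_1b_1\cdots U_qb_q$. Then:
\begin{enumerate}[\rm(i)]
\item $W$ is spread given the letters.
\item If a letter $u$ occurs in exactly $p\ge1$ of the $U_i$, and $w$ is the family
of the other letters, then $W=B_0u^{\pm1}B_1\cdots u^{\pm1}B_p$, where the $B_i$
are short functions of $(w,y)$ that are spread given $w$.
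\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $q$. The case $q=0$ is trivial, so let $q\ge1$. For (ii), cut
$W$ at the occurrences of $u$. Up to multiplication on both sides by words in $w$,
each piece $B_i$ is a subword $b_jU_{j+1}\cdots U_{j'}b_{j'}$ with $0\le j'-j<q$
that does not involve $u$. It is spread given $w$ by the inductive assumption.

Suppose that (i) fails. Then along a subsequence $W$ equals a function of the
letters with substantial probability. Take a letter $u$ that occurs in $U_1$. We may
assume that the number $p$ in (ii) does not depend on $\kappa$. By (ii) and
Lemma~\ref{le:fix}, we can fix $w$ so that the $B_i$ become spread functions of $y$
and
\[
B_0(y)\,u^{\pm1}\,B_1(y)\cdots u^{\pm1}\,B_p(y)=h(u)
\]
with substantial probability, for some function $h$. Take $B_0$ for $a$ and the
first $u^{\pm1}$ for $z$. We get a relation of order $p-1<r$, a contradiction.
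\end{proof}

\begin{proposition}\label{pr:positive}
Let $r\ge1$. There is a substantial $\delta$ such that for every admissible $N$,
every moderate power $L$ of $2$, and all large $\kappa$ there is a small
$(N,L,n)$-tester of density at least $\delta$.
\end{proposition}
\begin{proof}
\emph{Construction.} Write the walk $x$ as a product of $L$ independent walks with
a common distribution. Let the letters $u_{i,v}$, $i\in[L]$, $v\in[N]$, be
independent samples from that distribution. For $\sigma\in[N]^L$ put
\[
U(\sigma)=u_{1,\sigma_1}\cdots u_{L,\sigma_L}.
\]
Each $U(\sigma)$ is distributed as $x$. Let $m=2n$, and let $y_1,\ldots,y_m$ be
copies of $y$, independent of each other and of the letters. For $j\in[m]$ and
strings $\sigma^{j,1},\ldots,\sigma^{j,r}$ put
\begin{align*}
a_j&=a(y_j)^{(-1)^{j+1}},\\
A_j&=\bigl(b_0(y_j)\,U(\sigma^{j,1})^{\pm1}\,b_1(y_j)\cdots
U(\sigma^{j,r})^{\pm1}\,b_r(y_j)\bigr)^{(-1)^{j+1}},
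\end{align*}
with the inner signs taken from~\eqref{eq:relation}. Lemma~\ref{le:words} applies
to each $A_j$. Let $Z$ and $Z'$ be obtained from the word $z(x)$ by replacing each
occurrence of $x$ with $U(\sigma)$, using a separate string $\sigma$ for each
occurrence. Consider
\[
\Omega=a_m\cdots a_1\;Z\;A_1\cdots A_m\;Z'^{-1}.
\]
This is a product of a moderate number of short constants and choices from lists of
short elements. For $j\in[n]$ we mark the choices that make up $\sigma^{j,1}$.

A \emph{choice} $\Sigma$ assigns values to all $2d+rm$ strings. There are
$N^{L(2d+rm)}\le2^{n^{O(1)}\lambda}$ choices. Call $\Sigma$ \emph{coherent} if the
$rm$ strings $\sigma^{j,i}$ are all equal. No condition is placed on the strings in
$Z$ and $Z'$.

\emph{Solutions.} Let $D_0$ be the set of $\sigma$ such that~\eqref{eq:relation}
holds at $(U(\sigma),y_j)$ for all $j\in[m]$. Give all strings the same value
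$\sigma\in D_0$. Then the map $g\mapsto a_jgA_j$ sends $z(U(\sigma))$ to
$h(U(\sigma))$ for odd $j$, and sends it back for even $j$. As $m$ is even,
$\Omega=1$. By~\eqref{eq:jensen}, the expectation of $|D_0|/N^L$ is at least
$\Pr[E]^m$. So $|D_0|\ge\delta N^L$ with probability at least $\delta$, where
$\delta=\Pr[E]^m/2$ is substantial and does not depend on $N$ or $L$.

It remains to show that the maximum of $\Pr[\Omega=1]$ over incoherent $\Sigma$ is
negligible. Indeed, by the union bound some outcome then has $|D_0|\ge\delta N^L$
and no incoherent solutions, and this outcome is the required tester.

\emph{Incoherent choices.} Suppose, on the contrary, that along a subsequence there
is an incoherent $\Sigma$ for which the event $F=\{\Omega=1\}$ has substantial
probability. For $0\le j\le m$ define the inner and outer products
\[
I_j=a_j\cdots a_1\,Z\,A_1\cdots A_j,\qquad
O_j=a_{j+1}^{-1}\cdots a_m^{-1}\,Z'\,A_m^{-1}\cdots A_{j+1}^{-1}.
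\]
Apart from the letters, $I_j$ depends only on $y_1,\ldots,y_j$, and $O_j$ only on
$y_{j+1},\ldots,y_m$. For each $j\in[m]$, the event $F$ is equivalent to each of
the equations
\begin{equation}\label{eq:link}
I_j=O_j,\qquad a_j\,I_{j-1}\,A_j=O_j,\qquad a_j^{-1}\,O_j\,A_j^{-1}=I_{j-1}.
\end{equation}

Below we single out a letter $u$, write $w$ for the other letters, and put
$V_j=(w,(y_i)_{i\ne j})$. Once $V_j$ is fixed, the only remaining randomness is the
independent pair $(u,y_j)$. Moreover, $I_{j-1}$ and $O_j$ become words in $u$ with
short constants and a moderate number of occurrences of $u$. So either of them can
serve as $z$ in a relation, with $u$ in the role of $x$. A function of $(w,y_j)$
that is spread given $w$ is also spread given $V_j$.

\emph{Case 1: for some $j$, the strings $\sigma^{j,1},\ldots,\sigma^{j,r}$ are not
all equal.} Then some letter $u$ occurs in exactly $p$ of the $r$ slots of $A_j$,
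where $1\le p<r$. We may assume that $p$ does not depend on $\kappa$. By
Lemma~\ref{le:words}(ii), the second equation in~\eqref{eq:link} reads
\[
a_j\,I_{j-1}\,B_0u^{\pm1}B_1\cdots u^{\pm1}B_p=O_j,
\]
with all $B_i$ spread given $V_j$. Fix $V_j$ by Lemma~\ref{le:fix}. We get a
relation of order $p$ with $z=I_{j-1}$ and $h=O_j$. Condition (R3) is void because
$p\ge1$. This contradicts the minimality of $r$.

\emph{Case 2: within each $A_j$ all strings are equal, but
$\sigma^{j,1}\ne\sigma^{j+1,1}$ for some $j$.} Then some letter $u$ occurs in all
$r$ slots of $A_{j+1}$ and does not occur in $A_j$. Put
\[
\gamma=\mathbb E\bigl[\max_g\Pr[F\mbox{ and }O_j=g\mid V_j]\bigr]
=\max_c\Pr[F\mbox{ and }O_j=c(V_j)].
\]

Suppose first that $\gamma$ is negligible. The element $A_j^{-1}$ is a function of
$(w,y_j)$, and it is spread given $V_j$ by Lemma~\ref{le:words}(i). By
Lemma~\ref{le:fix} we can fix $V_j$ so that $F$ stays substantial, $A_j^{-1}$ is
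spread, and $\max_g\Pr[F\mbox{ and }O_j=g]$ is negligible. The third equation
in~\eqref{eq:link} is then a relation of order $0$ with $z=O_j$, $b_0=A_j^{-1}$,
and $h=I_{j-1}$. This contradicts $r\ge1$.

Otherwise, along a subsequence there is a function $c$ such that $F$ and
$O_j=c(V_j)$ hold together with substantial probability. Since $O_j$ is short, we
may assume that $c$ has short values. On this event $I_j=c(V_j)$. So the second
equation in~\eqref{eq:link} for $j+1$ and Lemma~\ref{le:words}(ii) give
\[
\bigl(a_{j+1}\,c(V_j)\,B_0\bigr)\,u^{\pm1}\,B_1\cdots u^{\pm1}\,B_r=O_{j+1},
\]
with all $B_i$ spread given $V_{j+1}$. Fix $V_{j+1}$ by Lemma~\ref{le:fix}. The
factor in parentheses does not involve $u$, so it becomes a short function of
$y_{j+1}$. Take it for $a$, and take the first $u^{\pm1}$ for $z$. We get a relation
of order $r-1$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:testers}]
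Let $\delta$ be given by Proposition~\ref{pr:zero} or~\ref{pr:positive}, according
to the value of $r$. Take an integer $s$ with $\lambda\le s\le n^{O(1)}\lambda$ and
$\delta\ge2^{-s}$.

For (b), put $N=2^s$. If $r=0$, Proposition~\ref{pr:zero} gives the tester. If
$r\ge1$, apply Proposition~\ref{pr:positive} with a power of two $L\in[n,2n)$, and
unmark all but $n$ coordinates.

For (a), the case $r=0$ is covered by Proposition~\ref{pr:zero}. Let $r\ge1$. Since
$\lambda=1$, the number $s$ is moderate. Take a moderate power of two
$L>(s+2n)^2$. Then $L-s>2n\sqrt L\ge n\log_2(L+1)$. Proposition~\ref{pr:positive}
gives a small $(2,L,n)$-tester whose range $D$ satisfies
\[
|D|\ge2^{L-s}>(L+1)^n\ge\sum_{i<n}\binom Li.
\]
By the Sauer--Shelah lemma~\cite{Sau,She}, a subset of $[2]^L$ with more than
$\sum_{i<n}\binom Li$ elements projects onto $[2]^n$ on some set of $n$ coordinates.
Unmark all the other coordinates.

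In either case, for large $\kappa$ we have found a tester that the $\kappa$th
counterexample was assumed not to have.
\end{proof}

\section{$\SSP$ in groups of fast growth}\label{sec:main}

We now combine the testers with the tools of Section~\ref{sec:prelim}.

\begin{theorem}\label{th:main}
Let $G$ be a finitely generated group with a subgroup that has fast growth in $G$
and satisfies a nontrivial law. Then $\SSP(G)$ is $\NP$-hard under non-uniform
reductions.
\end{theorem}
\begin{proof}
Fix $n\ge2$. By~\eqref{eq:fast}, the assumption of Theorem~\ref{th:testers} holds
with $\lambda=1$ and $R$ polynomial in $n$. So $G$ has a $(2,n,n)$-tester of density
$1$ whose size is polynomial in $n$. Let $(g_{t,v})$, $t\in[M]$, be its lists, and
identify $[2]$ with the set of truth values.

Let $\Phi$ be an instance of $\SAT$ with $n$ clauses and $n$ variables. There are at
most $2^{2n^2}$ of these. We build a layered graph with states $s_0=0$ and $1$,
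where state $1$ records that the current clause is satisfied. Each $t\in J_j$
contributes two layers:
\begin{itemize}
\item The first has an edge $0\to0$ labeled $1$, and two edges $1\to1$ labeled
$g_{t,1}$ and $g_{t,2}$.
\item The second has an edge $1\to1$ labeled $1$, and two edges from state $0$
labeled $g_{t,1}$ and $g_{t,2}$. The edge labeled $g_{t,v}$ leads to state $1$ if
$t=\pi(j,i)$ and the value $v$ of the $i$th variable satisfies the $j$th clause.
Otherwise it leads to state $0$.
\end{itemize}
After each interval $J_j$ we add a layer of three edges $1\to0$ labeled $1$. There
are $T=2M+n$ layers, with three edges each. Paths correspond to the vectors
$\varepsilon\in[2]^M$ whose $j$th copy satisfies the $j$th clause for all $j$, and
the label of such a path is $\prod_tg_{t,\varepsilon_t}$. By the definition of a
tester of density $1$, a path with label $1$ exists if and only if $\Phi$ is
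satisfiable.

Put $\eta=2n^2+2T+2$ and $\eta'=\eta+P(\eta)T$, with $P$ from
Lemma~\ref{le:selector}. Relabel the edges as in Lemma~\ref{le:vertices}, taking for
$Y$ a ball of polynomial radius with at least $2^\eta$ elements. For each layer,
sample an independent tuple $(f_1,\ldots,f_k)$ from Lemma~\ref{le:selector}. None of
these random elements depends on $\Phi$. If the new labels in the layer are
$e_0,e_1,e_2$, replace the layer with the expression
\[
e_0\,(e_0^{-1}e_1f_1)^{\varepsilon_1}\,f_2^{\varepsilon_2}\cdots
f_{k-1}^{\varepsilon_{k-1}}\,(f_ke_0^{-1}e_2)^{\varepsilon_k},
\qquad\varepsilon_i\in\{0,1\}.
\]
Let $S=\{i:\varepsilon_i=1\}$. For $S=\emptyset$, $\So$, $\Se$ the expression equals
$e_0$, $e_1$, $e_2$, respectively. For every $S$ it has the form $cf_Sc'$, where $c$
and $c'$ do not depend on the tuple. By~\eqref{eq:constants}, the question whether
the product of these $T$ expressions can equal $1$ is an instance of $\SSP(G)$ of
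polynomial length.

Consider a choice of sets $S$, one for each layer, that does not describe a path.
If all of them lie in $\{\emptyset,\So,\Se,[k]\}$, then the product equals $1$ with
probability at most $2^{-\eta}$, by Lemma~\ref{le:vertices} or
Lemma~\ref{le:selector}(ii). Otherwise this probability is at most $2^{-\eta'}$, by
Lemma~\ref{le:selector}(iii). So the probability that some such choice gives $1$,
for some $\Phi$, is at most
\[
2^{2n^2}\bigl(4^T2^{-\eta}+2^{kT}2^{-\eta'}\bigr)\le\tfrac12.
\]
Fix an outcome for which this does not happen. The advice consists of words for the
tester, for the elements $\rho_\beta$, and for the tuples. With this advice the
instance is written down in polynomial time, and it is positive if and only if
$\Phi$ is satisfiable.
\end{proof}

\begin{corollary}\label{co:examples}
Let $G$ be finitely generated. Then $\SSP(G)$ is $\NP$-hard under non-uniform
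reductions in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $G$ satisfies a nontrivial law and has exponential growth;
\item $G$ is a free Burnside group of rank at least $2$ and odd exponent
$e\ge665$;
\item $G$ is virtually solvable and not virtually nilpotent;
\item $G$ has an element $g$ of infinite order such that the length of $g^m$ is
bounded by a polynomial in $\log m$.
\end{enumerate}
In case {\rm(b)} with $e\ge2^{48}$, the problem is $\NP$-complete under non-uniform
reductions.
\end{corollary}
\begin{proof}
Take $H=G$ in (a) and $H=\langle g\rangle$ in (d). The groups in (b) and (c) satisfy
a law, and they have exponential growth by Adian~\cite[Chapter VI]{Adi} and by
Milnor and Wolf~\cite{Mil,Wol}, respectively. For odd $e\ge2^{48}$ the word problem
of the free Burnside group is in $\NP$~\cite[Corollary 1.11]{GI}, and hence so is
its subset sum problem.
\end{proof}

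The next statement shows that, among groups satisfying a law, growth is the only
thing that $\NP$-hardness depends on.

\begin{corollary}\label{co:criterion}
Assume that for some $\theta>0$ and all large $m$, deciding $\SAT$ on inputs of
length at most $m$ requires circuits of size $2^{m^\theta}$. Let $G$ be a finitely
generated group satisfying a nontrivial law. Then $\SSP(G)$ is $\NP$-hard under
non-uniform reductions if and only if $G$ has fast growth.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{th:main}. For the other, note that the positive
instances of $\SSP(G)$ of length at most $m$ are recognized by a nondeterministic
automaton with $O(|B(m)|)$ states. It stores the product formed so far and whether
the current word is selected, and at the end it cancels the target word letter by
letter from the left. So these instances are decided by circuits of size
$m^{O(1)}|B(m)|^2$. If $\SAT$ has a reduction with output length at most $m^c$, then
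$m^{O(1)}|B(m^c)|^2\ge2^{m^\theta}$ for all large $m$. This gives~\eqref{eq:fast}
for $H=G$ and any $\alpha<\theta/c$.
\end{proof}

\section{$\SSP$ in arbitrary groups satisfying a law}\label{sec:dichotomy}

We turn to groups about whose growth nothing is assumed. Lemma~\ref{le:selector} is
no longer available, and a direct factor $\MZ$ takes over its role.

\begin{theorem}\label{th:dichotomy}
Assume the clique hypothesis, and let $G$ be a finitely generated group.
\begin{enumerate}[\rm(i)]
\item If $\SSP(G\times\MZ)\in\Ppoly$, then $|H\cap B(R)|$ is bounded by a polynomial
in $R$ for every subgroup $H\le G$ that satisfies a nontrivial law.
\item If $G$ satisfies a nontrivial law, then the following are equivalent:
$G$ is virtually nilpotent; $\AGWP(G)\in\P$; $\SSP(G\times\MZ)\in\P$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Suppose that $H$ satisfies a law and $|H\cap B(R)|$ is not polynomially bounded.
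Fix $k\ge2$, put $n=k^2$, and let $C$ be as in Theorem~\ref{th:testers}. For
infinitely many $R$ we have
\[
|H\cap B(R)|>2^{(3n^C+2)n^C\lambda},\qquad\mbox{where }\lambda=\lceil\log_2R\rceil.
\]
For such $R$, Theorem~\ref{th:testers}(b) gives an $(N,n,n)$-tester with $M\le n^C$
lists, whose range $D$ has density at least $1/N$. Here $N\ge R$ and
$|B(R)|>N^{3M+2}$. Identify $[N]$ with $\MZ/N\MZ$. For large $N$ there is a set
$\Theta$ of at most $N^2$ vectors with $D+\Theta=[N]^n$. Indeed, $N^2$ random
translates of $D$ miss some point with probability at most $N^ne^{-N}<1$.

Let $\Gamma$ be a simple graph on $[N]$, and let $\theta\in\Theta$. Assign a separate
interval $J_j$ to each pair $i<i'$ in $[k]$. We build a layered graph with $M$
layers and states $[N]\cup\{s_0\}$. In layer $t$, each state has one outgoing edge
labeled $g_{t,v}$ for each $v\in[N]$. This edge keeps the state, except at the two
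positions $\pi(j,i)$, $\pi(j,i')$ of an interval assigned to a pair $i<i'$. At these
positions we regard the edge as naming the vertex $v+\theta_i$ or $v+\theta_{i'}$ of
$\Gamma$, respectively. At the earlier position, the named vertex becomes the state.
At the later one, the edge leads to $s_0$, and it is kept only if the named vertex
is adjacent in $\Gamma$ to the current state.

A path with label $1$ exists if and only if the first $k$ entries of some string in
$D+\theta$ form a clique. So $\Gamma$ has a $k$-clique if and only if such a path
exists for some $\theta\in\Theta$.

For fixed $\theta$, all these layered graphs are obtained by deleting edges from one
graph, which has at most $N^3$ edges in each layer. Over all $\theta$ there are at
most $N^{3M+2}$ selections. By Lemma~\ref{le:vertices} with $Y=B(R)$, we can relabel
the edges, independently of $\Gamma$, so that only paths can have label $1$.

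Give layer $t$ the weight $\omega_t=(M+1)^{M+2}+(M+1)^t$. If
$\sum c_t\omega_t=\sum\omega_t$ with integers $c_t\ge0$, then comparing sizes gives
$\sum c_t=M$, and comparing digits in base $M+1$ gives $c_t=1$ for all $t$. For each
$\theta$, form the instance of $\SSP(G\times\MZ)$ that lists, layer by layer, the
pairs $(g,\omega_t)$, where $g$ runs over the labels of the edges in layer $t$. The
target is $(1,\sum\omega_t)$. This instance is positive if and only if there is a
path with label $1$.

For fixed $k$ the instance has length $O(N^2R)$, which is at most $N^4$ for large
$N$. It is obtained from a fixed list by deleting entries according to the edges of
$\Gamma$. If $\SSP(G\times\MZ)\in\Ppoly$, we obtain circuits for $k$-clique of size
$N^c$ for infinitely many $N$, with $c$ independent of $k$. This contradicts the
clique hypothesis.

(ii) The following facts are proved in~\cite[Section 2]{FNU}: $\AGWP$ is in $\P$ for
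virtually nilpotent groups, $\AGWP(G\times\MZ)$ reduces to $\AGWP(G)$, and $\SSP$
reduces to $\AGWP$ in every finitely generated group. So each of the first two
conditions implies the next. If $\SSP(G\times\MZ)\in\P$, then $G$ has polynomial
growth by (i), and it is virtually nilpotent by Gromov's theorem~\cite{Gro}.
\end{proof}

\section{Open questions}\label{sec:questions}

Three problems remain. First, the proof of Theorem~\ref{th:testers} selects outcomes
of exponentially small probability and gives no way to find them. This is why our
reductions are non-uniform.

\medskip\noindent{\bf Question.} Does Theorem~\ref{th:main} hold for deterministic
polynomial time reductions without advice, at least for free Burnside groups of
large odd exponent?

\medskip
Second, we have not determined the complexity of $\SSP(G)$ itself when $G$ satisfies
a law and has superpolynomial but not fast growth. The gap conjecture predicts that
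there are no such groups.

\medskip\noindent{\bf Question.} Can $G\times\MZ$ be replaced with $G$ in
Theorem~\ref{th:dichotomy}?

\medskip
Finally, the law is used only in Lemma~\ref{le:start}, to supply one relation of
bounded order. It would be interesting to know whether amenability can serve as a
substitute.

\medskip\noindent{\bf Question.} Is there a finitely generated amenable group with
$\AGWP(G)\in\P$ that is not virtually nilpotent?

\end{document}
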